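\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\H{\mathcal{H}}
\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dom}{Dom}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Exact conditions for the Taylor expansion of operator trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a self-adjoint operator with compact resolvent. We determine all functions $f$ for which $A \mapsto \tr f(D+A)$ is represented by its Taylor series on a given ball of bounded, or relatively bounded, symmetric perturbations. The condition is that $f$ be holomorphic on discs around the eigenvalues of $D$, with summable circle means. These means also bound every term of the series, with the best possible constant. We likewise determine all $f$ for which the functional is $n$ times continuously differentiable. In both problems the perturbations that commute with $D$ turn out to be the worst ones. No summability of $D$ is assumed.
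\end{abstract}
\maketitle

\section{Introduction}

The spectral action of Chamseddine and Connes \cite{CC97} is the functional $S_D[A]=\tr f(D+A)$, where $D$ is a self-adjoint operator with compact resolvent and $A$ is a perturbation. Extending a formula for matrices \cite{Han06}, van Suijlekom \cite{Sui11} expanded it as
\begin{equation}
\label{eq:main}
S_D[A]=\tr f(D)+\sum_{n=1}^\infty \frac1n \sum_{i_1,\ldots,i_n} A_{i_1i_2}\cdots A_{i_ni_1}\, f'[\lambda_{i_1},\ldots,\lambda_{i_n}].
\end{equation}
Here the $\lambda_i$ are the eigenvalues of $D$, the $A_{ij}$ are the entries of $A$ in an eigenbasis, and square brackets denote divided differences. In \cite{Sui11} the operator $D$ is finitely summable, $A$ and its first two commutators with $|D|$ are bounded, and $f$ is a superposition of Gaussians.

These hypotheses have since been relaxed in several ways. Expansions to finite order, for all bounded $A$ and compactly supported $f$, are due to Skripka \cite{Skr14,Skr18}. Chattopadhyay, Pradhan and Skripka \cite{CPS23} lowered the required smoothness, and removed the support condition when the resolvent lies in a Schatten class. Van Nuland and van Suijlekom \cite{NS22} proved convergence of the full series for finitely summable $D$, under growth conditions on Fourier transforms of weighted derivatives of $f$. For relatively bounded $A$, Chattopadhyay, van Nuland and Pradhan \cite{CNP24} gave conditions for the Taylor series of $f(D+A)$ to converge in operator norm; see \cite{PS26} for differentiability in trace norm. All these conditions are sufficient ones. Our purpose is to find conditions that are also necessary.

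For bounded perturbations our main result reads as follows (Theorems \ref{thm:estimate} and \ref{thm:analytic}). The expansion \eqref{eq:main} holds for all self-adjoint $A$ with $\|A\|<a$ \emph{if and only if} $f$ extends holomorphically to the union of the discs $|z-\lambda_i|<a$ and
$$
M(s)=\sum_i \int_0^{2\pi} |f(\lambda_i+se^{\ii\theta})|\,\frac{d\theta}{2\pi}<\infty \qquad (0<s<a).
$$
In that case
$$
\Big|\frac1n \sum_{i_1,\ldots,i_n} A_{i_1i_2}\cdots A_{i_ni_1}\, f'[\lambda_{i_1},\ldots,\lambda_{i_n}]\Big| \leq M(s)\,\frac{\|A\|^n}{s^n},
$$
and the constant $1$ in this inequality is optimal for every $n$. We prove the same for relatively bounded perturbations, with discs whose radii grow with $|\lambda_i|$. We also give a necessary and sufficient condition for $S_D$ to be of class $C^n$ (Theorem \ref{thm:smooth}).

Section \ref{sect:pert} sets up the perturbations and proves an inequality for the eigenvalues of $D+e^{\ii\theta}A$, averaged over $\theta$, which is the key step. In Section \ref{sect:trace} we apply it to the series \eqref{eq:main}, and then treat finitely many derivatives. We close with some questions that remain open, and with an appendix stating two known theorems that we use.

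\section{Perturbations and eigenvalue sums}
\label{sect:pert}

Throughout, $D$ is self-adjoint with compact resolvent in a Hilbert space $\H$. We fix an orthonormal basis $\psi_1,\psi_2,\ldots$ with $D\psi_i=\lambda_i\psi_i$, in any order. We also fix $a>0$ and $0\leq b\leq1$, and put
$$
r(x)=\sqrt{a^2+b^2x^2},\qquad R=r(D),\qquad r_i=r(\lambda_i).
$$
Note that $|r'|\leq1$. Let $\X$ be the Banach space of operators $A=WR$ with $W\in\B(\H)$, normed by $\|A\|_R=\|W\|$, and let $\X_s$ be the real subspace of symmetric ones. Thus $\|A\|_R\leq\sigma$ means that
$$
\|A\psi\|^2\leq\sigma^2\big(a^2\|\psi\|^2+b^2\|D\psi\|^2\big)\qquad(\psi\in\dom D).
$$
For $b=0$ we have $\X=\B(\H)$ and $\|A\|_R=\|A\|/a$. Every symmetric operator with $D$-bound less than $1$ lies in the open unit ball of $\X_s$ for suitable $a$ and $b$.

For $0\leq\rho<1$ we define
$$
K_\rho=\bigcup_i\{z\in\C: |z-\lambda_i|\leq\rho r_i\},\qquad \Omega=\bigcup_i\{z\in\C:|z-\lambda_i|<r_i\},
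$$
and $U=\Omega\cap\R$. A bounded set meets only finitely many of the discs forming $K_\rho$, so $K_\rho$ is closed. If $T$ is a matrix, or an operator with compact resolvent, we write
$$
\Sigma(\phi;T)=\sum_\mu\phi(\mu)
$$
for the sum over its eigenvalues, counted with algebraic multiplicity. For self-adjoint $T$ this sum converges absolutely precisely when $\phi(T)$ is of trace class, and it then equals $\tr\phi(T)$.

\subsection{Approximation by matrices}

Let $P_N$ be the projection onto the span of $\psi_1,\ldots,\psi_N$. We write $T_N(A)$ for the matrix $P_N(D+A)P_N$ acting on $P_N\H$.

\begin{lma}
\label{lma:truncation}
Let $\|A\|_R\leq\sigma<1$.
\begin{enumerate}
\item The operator $D+A$ on $\dom D$ has compact resolvent, and is self-adjoint if $A\in\X_s$. The spectra of $D+A$ and $T_N(A)$ lie in $K_\sigma$.
\item Let $\phi$ be continuous on $K_\sigma$, and suppose that
\begin{equation}
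\label{eq:tight}
\lim_{L\to\infty}\sup_N\Sigma\big(|\phi|1_{\{|z|\geq L\}};T_N(A)\big)=0.
\end{equation}
Then $\Sigma(\phi;D+A)$ converges absolutely and equals $\lim_N\Sigma(\phi;T_N(A))$.
\end{enumerate}
\end{lma}
\begin{proof}
For $z\notin K_\sigma$ the operator $Y=A(z-D)^{-1}$ has norm at most $\sup_i\sigma r_i/|z-\lambda_i|<1$. Hence
$$
(z-D-A)^{-1}=(z-D)^{-1}(1-Y)^{-1}
$$
exists and is compact. The same holds for $P_NAP_N$, with $P_NYP_N$ in place of $Y$. Self-adjointness is the Kato--Rellich theorem.

Take $z=\ii a$, which is not in $K_\sigma$. The adjoints of $(1-P_NYP_N)^{-1}$ converge strongly to the adjoint of $(1-Y)^{-1}$. Since $(z-D)^{-1}$ is compact, the resolvents of $D+P_NAP_N$ converge in norm to that of $D+A$. The eigenvalues therefore converge, with algebraic multiplicity, in every bounded region \cite[Sect.~IV.3]{Kat95}. The eigenvalues of $D+P_NAP_N$ are those of $T_N(A)$ together with the $\lambda_i$ for $i>N$, and the latter eventually leave every bounded set. This proves the second claim for $\phi$ of compact support.

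In general, let $0\leq\eta\leq1$ be continuous, of compact support, and equal to $1$ for $|z|\leq L$. Approximating $(1-\eta)|\phi|$ from below by compactly supported functions, we see that $\Sigma((1-\eta)|\phi|;D+A)$ is at most the supremum in \eqref{eq:tight}. Now apply the first case to $\eta\phi$ and let $L\to\infty$.
\end{proof}

\begin{lma}
\label{lma:matching}
Let $A\in\X_s$ and $\|A\|_R\leq\sigma<1$. The eigenvalues $\mu_1,\ldots,\mu_N$ of $T_N(A)$ can be numbered so that $|\mu_i-\lambda_i|\leq\sigma r_i$.
\end{lma}
\begin{proof}
On $P_N\H$ we have $(P_NAP_N)^2\leq\sigma^2R^2$. The square root is operator monotone, so $D-\sigma R\leq T_N(A)\leq D+\sigma R$ there. Since the functions $x\pm\sigma r(x)$ are increasing, the min-max principle gives the claim.
\end{proof}

\subsection{Averaging over a circle of perturbations}

Cauchy estimates for \eqref{eq:main} require complex multiples of $A$, to which Lemma \ref{lma:matching} does not apply. We find a substitute by comparing logarithmic potentials, using the following standard fact.

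\begin{lma}
\label{lma:potential}
Let $\nu_1,\nu_2$ be finite positive measures on a compact set $K\subset\C$, and let $V_j(z)=\int\log|z-w|\,d\nu_j(w)$. Suppose that $V_1\leq V_2$ almost everywhere and that $V_1=V_2$ outside $K$. Then $\int u\,d\nu_1\leq\int u\,d\nu_2$ for every $u$ that is continuous and subharmonic near $K$.
\end{lma}
\begin{proof}
By mollifying we may assume that $u$ is smooth. Let $v\in C_c^\infty(\C)$ agree with $u$ near $K$. Integrating with respect to area $m$, we have $v(w)=\frac1{2\pi}\int\log|z-w|\,\Delta v(z)\,dm(z)$, so that
$$
\int u\,d\nu_2-\int u\,d\nu_1=\frac1{2\pi}\int_K(V_2-V_1)\,\Delta u\,dm\geq0. \qedhere
$$
\end{proof}

\begin{thm}
\label{thm:average}
Let $\dim\H<\infty$ and $\|A\|_R\leq\rho$ with $0<\rho<1$. If $u$ is continuous and subharmonic near $K_\rho$, then
\begin{equation}
\label{eq:average}
\int_0^{2\pi}\Sigma(u;D+e^{\ii\theta}A)\,\frac{d\theta}{2\pi}\leq\sum_i\int_0^{2\pi}u(\lambda_i+\rho r_ie^{\ii\theta})\,\frac{d\theta}{2\pi},
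\end{equation}
with equality for $A=\rho R$. If also $u\geq0$, then for $|t|<1$
\begin{equation}
\label{eq:pointwise}
\Sigma(u;D+tA)\leq\frac{1+|t|}{1-|t|}\sum_i\int_0^{2\pi}u(\lambda_i+\rho r_ie^{\ii\theta})\,\frac{d\theta}{2\pi}.
\end{equation}
\end{thm}
\begin{proof}
Write the two sides of \eqref{eq:average} as $\int u\,d\nu_1$ and $\int u\,d\nu_2$. Both measures are carried by $K_\rho$. For $z$ outside the spectrum of $D$, let $\kappa_j$ be the eigenvalues of $A(z-D)^{-1}$. Jensen's formula gives
\begin{align*}
V_1(z)&=\int_0^{2\pi}\log|\det(z-D-e^{\ii\theta}A)|\,\frac{d\theta}{2\pi}
=\sum_i\log|z-\lambda_i|+\sum_j\log^+|\kappa_j|,\\
V_2(z)&=\sum_i\log|z-\lambda_i|+\sum_i\log^+\frac{\rho r_i}{|z-\lambda_i|}.
\end{align*}
We have $A(z-D)^{-1}=WR(z-D)^{-1}$ with $\|W\|\leq\rho$. The singular values $s_j$ of this matrix are therefore bounded, one by one, by the numbers $\rho r_i/|z-\lambda_i|$ arranged in decreasing order. Weyl's inequalities \cite{Wey49} state that $|\kappa_1\cdots\kappa_k|\leq s_1\cdots s_k$ for all $k$, when both lists are ordered by decreasing modulus. Taking for $k$ the number of $\kappa_j$ outside the closed unit disc, we get
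$$
\sum_j\log^+|\kappa_j|\leq\sum_j\log^+s_j\leq\sum_i\log^+\frac{\rho r_i}{|z-\lambda_i|}.
$$
Hence $V_1\leq V_2$. For $z\notin K_\rho$ the last sum vanishes, so that $V_1(z)=V_2(z)$. Lemma \ref{lma:potential} now yields \eqref{eq:average}. The case $A=\rho R$ is clear.

Next, let $\mathcal{P}_t(\theta)$ be the Poisson kernel of the unit disc. The function $t\mapsto\det(z-D-tA)$ is a polynomial, so
$$
\log|\det(z-D-tA)|\leq\int_0^{2\pi}\mathcal{P}_t(\theta)\log|\det(z-D-e^{\ii\theta}A)|\,\frac{d\theta}{2\pi}.
$$
Equality holds for $z\notin K_\rho$, because the polynomial then has no zeros in the closed unit disc. A second application of Lemma \ref{lma:potential} gives
$$
\Sigma(u;D+tA)\leq\int_0^{2\pi}\mathcal{P}_t(\theta)\,\Sigma(u;D+e^{\ii\theta}A)\,\frac{d\theta}{2\pi}.
$$
Since $\mathcal{P}_t\leq(1+|t|)/(1-|t|)$, the bound \eqref{eq:pointwise} follows from \eqref{eq:average}.
\end{proof}

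\begin{rem}
In dimension one, \eqref{eq:average} is an instance of Littlewood's subordination inequality \cite{Lit25}. The combination of Jensen's formula with Weyl's inequalities is familiar from eigenvalue counting by determinants. What matters here is that the resulting bound is exactly the potential of the circles, so that nothing is lost when the discs overlap.
\end{rem}

\section{Trace functionals}
\label{sect:trace}

\begin{defn}
For $\|A\|_R<1$ we set $S_D[A]=\Sigma(f;D+A)$, provided that $f$ is defined on the spectrum of $D+A$ and that the sum converges absolutely.
\end{defn}
\noindent For $A\in\X_s$ this is the usual spectral action $\tr f(D+A)$.

\subsection{Divided differences}

The divided differences of a function $g$ are given by $g[x]=g(x)$ and
$$
g[x_0,\ldots,x_m]=\frac{g[x_1,\ldots,x_m]-g[x_0,\ldots,x_{m-1}]}{x_m-x_0},
$$
extended by continuity to coinciding points. They are symmetric, and depend only on $g$ near the points $x_j$. We use Hermite's bound $|g[x_0,\ldots,x_m]|\leq\|g^{(m)}\|_\infty/m!$ and, for holomorphic $g$, Cauchy's formula
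$$
g[x_0,\ldots,x_m]=\frac1{2\pi\ii}\oint\frac{g(z)\,dz}{(z-x_0)\cdots(z-x_m)}.
$$
For $A_1,\ldots,A_n\in\X$, with entries $(A_j)_{kl}=(\psi_k,A_j\psi_l)$, we put
$$
\langle A_1,\ldots,A_n\rangle^N=\sum_{i_1,\ldots,i_n\leq N}(A_1)_{i_1i_2}\cdots(A_n)_{i_ni_1}\,f'[\lambda_{i_1},\ldots,\lambda_{i_n}].
$$
The limit as $N\to\infty$, if it exists, is denoted by $\langle A_1,\ldots,A_n\rangle$; this is the bracket of \cite{NS22}. The inner sum in \eqref{eq:main} is always understood as this limit.

The next result is known \cite{Han06,Sui11}. We include the short proof.

\begin{prop}
\label{prop:matrix}
Let $\dim\H<\infty$.
\begin{enumerate}
\item If $\|A\|_R\leq\rho<1$ and $f$ is holomorphic near $K_\rho$, then, uniformly for $|t|\leq1$,
$$
S_D[tA]=\tr f(D)+\sum_{n\geq1}\frac{t^n}n\langle \underbrace{A,\ldots,A}_n\rangle.
$$
\item If $f$ is of class $C^n$ near the spectrum of $D$, then $S_D$ is of class $C^n$ near $0$ in $\X_s$. For $1\leq k\leq n$ we have, summing over permutations,
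$$
S_D^{(k)}(0)(A_1,\ldots,A_k)=\frac1k\sum_{\pi}\langle A_{\pi(1)},\ldots,A_{\pi(k)}\rangle.
$$
\end{enumerate}
\end{prop}
\begin{proof}
Choose a cycle in the domain of $f$ that surrounds $K_\rho$ once. On it we have $\|A(z-D)^{-1}\|<1$. The argument principle and an integration by parts give
\begin{align*}
S_D[tA]-\tr f(D)&=\frac1{2\pi\ii}\oint f(z)\,\partial_z\log\det\big(1-tA(z-D)^{-1}\big)\,dz\\
&=\sum_{n\geq1}\frac{t^n}n\,\frac1{2\pi\ii}\oint f'(z)\tr\big(A(z-D)^{-1}\big)^n\,dz.
\end{align*}
Cauchy's formula now proves the first claim. For polynomials $f$, the second claim follows by polarization, with any Hermitian matrix as base point. For general $f$, extend it from a neighbourhood of the spectrum and approximate it by polynomials in $C^n$ on a large interval. By Hermite's bound, the derivatives of the trace up to order $n$ then converge locally uniformly.
\end{proof}

\subsection{Convergence of the Taylor series}

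For $f$ holomorphic on $\Omega$ and $0<\rho<1$ we define
$$
\|f\|_\rho=\sum_i\int_0^{2\pi}|f(\lambda_i+\rho r_ie^{\ii\theta})|\,\frac{d\theta}{2\pi}.
$$

\begin{thm}
\label{thm:estimate}
Let $f$ be holomorphic on $\Omega$, with $\|f\|_\rho<\infty$. For all $A_1,\ldots,A_n\in\X$ the limit $\langle A_1,\ldots,A_n\rangle$ exists, does not depend on the ordering of the basis, and satisfies
\begin{equation}
\label{eq:bound}
\frac1n\,|\langle A_1,\ldots,A_n\rangle|\leq\rho^{-n}\,\|f\|_\rho\,\|A_1\|_R\cdots\|A_n\|_R.
\end{equation}
If $A\in\X$ and $q=\|A\|_R/\rho<1$, then $S_D[A]$ is defined and is given by \eqref{eq:main}. The terms of order $n$ and higher have total modulus at most $\|f\|_\rho\,q^n/(1-q)$.
\end{thm}
\begin{proof}
Let $\|A\|_R=\rho$, and put $F_N(t)=\Sigma(f;T_N(tA))$. By Proposition \ref{prop:matrix}, the Taylor coefficient of $F_N$ of order $n\geq1$ is $c_n^N=\frac1n\langle A,\ldots,A\rangle^N$. We apply \eqref{eq:average} on $P_N\H$ to the subharmonic function $u=|f|$ and obtain
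\begin{equation}
\label{eq:coefficients}
|c_n^N|\leq\int_0^{2\pi}|F_N(e^{\ii\theta})|\,\frac{d\theta}{2\pi}\leq\|f\|_\rho\qquad(n\geq0).
\end{equation}

To pass to the limit we check \eqref{eq:tight}. For $L\geq a$ let $g_L(z)=z/(z+\ii L)$. We have $r_i\leq|\lambda_i+\ii L|$, so $|z-\lambda_i|\leq\rho r_i$ implies
$$
|z+\ii L|\geq(1-\rho)|\lambda_i+\ii L|,\qquad|z|\leq2|\lambda_i+\ii L|.
$$
Thus $g_L$ is holomorphic near $K_\rho$ and bounded there by $2/(1-\rho)$. It tends to zero pointwise as $L\to\infty$, whence $\|fg_L\|_\rho\to0$ by dominated convergence. On the other hand, $|g_L(z)|\geq\frac12$ for $|z|\geq L$. For $|t|<1$ we therefore get from \eqref{eq:pointwise} that
$$
\Sigma\big(|f|1_{\{|z|\geq L\}};T_N(tA)\big)\leq2\,\frac{1+|t|}{1-|t|}\,\|fg_L\|_\rho
$$
for all $N$. By Lemma \ref{lma:truncation}, $S_D[tA]$ is defined and $F_N(t)\to S_D[tA]$.

The $F_N$ are locally uniformly bounded on the open unit disc by \eqref{eq:coefficients}. By Vitali's theorem, $S_D[tA]$ is holomorphic for $|t|<1$, and its Taylor coefficients are the limits of the $c_n^N$. In particular these limits do not depend on the ordering of the basis. By homogeneity, this proves everything except the claims on brackets with distinct arguments.

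For those we may assume that $\|A_j\|_R=1$. On $\H\otimes\C^n$ consider $D\otimes1$ and
$$
\mathbf{A}=\sum_{j=1}^nA_j\otimes E_{j,j+1},
$$
where the $E_{jk}$ are matrix units with indices modulo $n$. Then $\mathbf{A}$ has norm $1$ relative to $R\otimes 1$, and $\|f\|_\rho$ is multiplied by $n$. Order the basis so that the truncation at $nN$ is given by $P_N\otimes1$. Each of the $n$ possible starting positions in $\C^n$ contributes a cyclic permutation of the bracket, so
$$
\langle\mathbf{A},\ldots,\mathbf{A}\rangle^{nN}=n\,\langle A_1,\ldots,A_n\rangle^N.
$$
The case of equal arguments now gives both the existence of the limit and \eqref{eq:bound}.
\end{proof}

\begin{rem}
The constant in \eqref{eq:bound} cannot be lowered, for any $D$ and $n$. Take $b=0$, and take $a$ so small that the disc around $\lambda_1$ misses the discs around all eigenvalues different from $\lambda_1$. Let $f(z)=(z-\lambda_1)^n$ on this disc and $f=0$ on the rest of $\Omega$. For $A_1=\cdots=A_n=R$, both sides of \eqref{eq:bound} equal $a^n$ times the multiplicity of $\lambda_1$.
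\end{rem}

We now show that the hypothesis on $f$ is also necessary. For a set $I$ of indices, let $P_I$ be the projection onto the closed span of $\{\psi_i:i\in I\}$.

\begin{lma}
\label{lma:termwise}
Let $\phi_i$ be functions on an open interval containing $0$, with $\sum_i|\phi_i(t)|<\infty$ for every $t$. Suppose that $\phi_I=\sum_{i\in I}\phi_i$ is of class $C^k$ for every $I$. Then
$$
\sum_i|\phi_i^{(k)}(0)|<\infty\qquad\text{and}\qquad\phi_I^{(k)}(0)=\sum_{i\in I}\phi_i^{(k)}(0).
$$
\end{lma}
\begin{proof}
Let $v_i^{(m)}$ be the $k$-th order difference quotient of $\phi_i$ at $0$ with step $1/m$. Then $v^{(m)}\in\ell^1$, and $\sum_{i\in I}v_i^{(m)}\to\phi_I^{(k)}(0)$ for every $I$. By Theorem \ref{thm:schur}, $v^{(m)}$ converges in $\ell^1$. Its limit is necessarily $(\phi_i^{(k)}(0))_i$.
\end{proof}

\begin{thm}
\label{thm:analytic}
For an arbitrary function $f:U\to\C$ the following are equivalent.
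\begin{enumerate}
\item The function $f$ is smooth and, for every $A\in\X_s$ with $\|A\|_R<1$, the operator $f(D+A)$ is of trace class and \eqref{eq:main} holds.
\item For every $I$, the operator $f(D+tRP_I)$ is of trace class for $-1<t<1$, and its trace is the sum of a power series in $t$ on this interval.
\item The function $f$ is real-analytic, and for every $0<\rho<1$
$$
\sum_i\sum_{n\geq0}\frac{|f^{(n)}(\lambda_i)|}{n!}\,(\rho r_i)^n<\infty.
$$
\item The function $f$ extends holomorphically to $\Omega$, and $\|f\|_\rho<\infty$ for every $0<\rho<1$.
\end{enumerate}
In this case $S_D$ is holomorphic on the open unit ball of $\X$, and \eqref{eq:main} converges uniformly on every smaller ball.
\end{thm}
\begin{proof}
For (1)$\Rightarrow$(2), take $A=tRP_I$.

Assume (2), and put $\phi_i(t)=f(\lambda_i+tr_i)$. Then
$$
\phi_I(t)=\tr f(D+tRP_I)-\sum_{i\notin I}f(\lambda_i)
$$
is a power series on $(-1,1)$ for every $I$. Taking singletons for $I$, we see that $f$ is real-analytic on $U$. Let $c_{i,n}=r_i^nf^{(n)}(\lambda_i)/n!$. By Lemma \ref{lma:termwise}, $(c_{i,n})_i\in\ell^1$, and the $n$-th coefficient of $\phi_I$ is $\sum_{i\in I}c_{i,n}$. Hence $\rho^n\sum_{i\in I}c_{i,n}\to0$ for every $I$ and every $\rho<1$. By Theorem \ref{thm:schur}, the numbers $\rho^n\sum_i|c_{i,n}|$ are bounded in $n$. As $\rho<1$ is arbitrary, (3) follows.

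Assume (3). The Taylor series of $f$ at $\lambda_i$ converges on the disc $|z-\lambda_i|<r_i$, and by real-analyticity its sum is $f$ on the real diameter. If two of these discs meet, their intersection is convex and contains a real interval, so the two sums agree there. This extends $f$ to $\Omega$, and $\|f\|_\rho$ is at most the double sum in (3).

Finally, (4)$\Rightarrow$(1) and the last assertion follow from Theorem \ref{thm:estimate}.
\end{proof}

For $b=0$, condition (3) gives a Cauchy--Hadamard formula for the spectral action.

\begin{corl}
Let $f$ be real-analytic on $\R$, with $f^{(n)}(D)$ of trace class for all $n\geq0$. The largest $a\in[0,\infty]$ such that \eqref{eq:main} holds for all bounded self-adjoint $A$ with $\|A\|<a$ is given by
$$
\frac1a=\limsup_{n\to\infty}\Big(\frac{\tr|f^{(n)}(D)|}{n!}\Big)^{1/n}.
$$
\end{corl}

\begin{ex}
Let $f(x)=e^{-x^2}$. Suppose that $\dim\H=\infty$ and that $\tr e^{-tD^2}<\infty$ for all $t>0$. For real $\lambda$ and complex $w$ one has
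\begin{equation}
\label{eq:gauss}
\operatorname{Re}(\lambda+w)^2\geq\tfrac12\lambda^2-|w|^2,
\end{equation}
so that $\|f\|_\rho\leq e^{a^2}\tr e^{-(1/2-\rho^2b^2)D^2}$. Hence \eqref{eq:main} holds for every symmetric $A$ with $D$-bound less than $1/\sqrt2$.

This threshold is optimal. If $b>1/\sqrt2$, put $\sigma=1/(b\sqrt2)<1$. The point $\lambda_i(1+\ii)/2$ lies within $\sigma r_i$ of $\lambda_i$, and $|f|=1$ there. For $\rho>\sigma$, Poisson's formula shows that each term of $\|f\|_\rho$ is at least $(\rho-\sigma)/(\rho+\sigma)$. Thus condition (4) fails.
\end{ex}

\begin{ex}
Take $b=0$.
\begin{enumerate}
\item Let $f(x)=\int_{t>0}e^{-tx^2}d\mu(t)$, as in \cite{Sui11}. By \eqref{eq:gauss}, the expansion holds for $\|A\|<a$ as soon as $\int e^{ta^2}\tr e^{-tD^2/2}\,d|\mu|(t)<\infty$.
\item In \cite{NS22} it is assumed that $(D-\ii)^{-1}$ lies in the Schatten class of order $s$, and that the Fourier transform of $((x-\ii)^mf)^{(n)}$ has $L^1$-norm at most $C^{n+1}n!^\gamma$ for all $m\leq s$ and all $n$, where $\gamma\leq1$. Then $f(z)=O((1+|z|)^{-s})$ on every closed substrip of $|\operatorname{Im}z|<1/C$, and on every horizontal strip if $\gamma<1$. So (4) holds with $a=1/C$, and with every $a$ if $\gamma<1$.
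\item Let $f(x)=(1+x^2)^{-s/2}$ with $s>0$ and $\tr f(D)<\infty$. Condition (4) holds precisely when $\pm\ii\notin\Omega$. The exact radius is therefore $\min_i(1+\lambda_i^2)^{1/2}$.
\end{enumerate}
\end{ex}

\subsection{Finitely many derivatives}

For $f\in C^n(U)$ and $0<\rho<1$ we define
$$
\|f\|_{n,\rho}=\sum_i\sum_{k=0}^nr_i^k\max\big\{|f^{(k)}(x)|:\,x\in\R,\ |x-\lambda_i|\leq\rho r_i\big\}.
$$
We begin with an estimate for matrices. For bounded perturbations and compactly supported $f$, estimates of this type go back to \cite{Skr18,CPS23}, and like those ours rests on the theorem of Potapov, Skripka and Sukochev \cite{PSS13}. We need a version in which each eigenvalue sees only the nearby values of $f$.

\begin{prop}
\label{prop:local}
Let $\dim\H<\infty$, $n\geq1$ and $0<\delta<1$, and let $f$ be of class $C^n$ near $K_\delta\cap\R$. Then
$$
|\langle A_1,\ldots,A_n\rangle|\leq C\,\|f\|_{n,\delta}\,\|A_1\|_R\cdots\|A_n\|_R,
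$$
where $C$ depends only on $n$ and $\delta$.
\end{prop}
\begin{proof}
We may assume that $\|A_j\|_R=1$. All constants below depend only on $n$ and $\delta$. Let $\pi_i$ be the $i$-th term of $\|f\|_{n,\delta}$.

\emph{Localization.} Put $\eps=\delta/12$ and $s(x)=\int_0^xdy/r(y)$. Choose $\chi\in C_c^\infty(-1,1)$ whose integer translates add up to $1$, and for $m\in\Z$ set
$$
\chi_m(x)=\chi\big(s(x)/\eps-m\big),\qquad c_m=s^{-1}(\eps m),\qquad h_m=2\eps\,r(c_m).
$$
From $|r^{(k)}|\leq Cr^{1-k}$ we get $|\chi_m^{(k)}|\leq Cr^{-k}$ for $k\leq n$. Since $\log r$ is $1$-Lipschitz as a function of $s$, the support of $\chi_m$ lies in $[c_m-h_m,c_m+h_m]$.

Call an index $i$ \emph{near} $m$ if $|\lambda_i-c_m|\leq2h_m$, and \emph{far} otherwise. Let $N_m$ be the number of near indices. Within $2h_m$ of $c_m$ we have $\frac23r(c_m)\leq r\leq\frac43r(c_m)$. This has two consequences for an index $i$ near $m$. First, $|s(\lambda_i)-\eps m|\leq6\eps$, so that each $i$ is near at most $13$ values of $m$. Second, the support of $\chi_m$ lies within $\delta r_i$ of $\lambda_i$, so that $g_m=\chi_mf'$ satisfies
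$$
\gamma_m:=\max_{0\leq l<n}h_m^{l+1}\|g_m^{(l)}\|_\infty\leq C\pi_i.
$$
Hence $\sum N_m\gamma_m\leq C\|f\|_{n,\delta}$, the sum being over those $m$ with $N_m>0$. The other $g_m$ vanish near the spectrum and do not contribute to the bracket. It thus suffices to bound the bracket by $CN_m\gamma_m$ when $f'$ is replaced by $g_m$. We fix $m$ and drop it from the notation.

\emph{Removing the far indices.} We split the sum over $i_1,\ldots,i_n$ according to the set of positions that carry near indices. Fix this set, and let $p$ be its size. Write $x_1,\ldots,x_p$ for the near eigenvalues and $y_1,\ldots,y_{n-p}$ for the far ones. Since $g$ vanishes near each $y_l$, we may assume that $p\geq1$, and we have $g[x,y_l]=g(x)/(x-y_l)$. Iterating this and expanding each factor $(x-y_l)^{-1}$ around $x=c$, we find
$$
g[x_1,\ldots,x_p,y_1,\ldots,y_{n-p}]=\sum_{k_1,\ldots,k_{n-p}\geq0}G_{|k|}[x_1,\ldots,x_p]\prod_{l}\frac{-h^{k_l}}{(y_l-c)^{k_l+1}},
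$$
where $|k|=\sum_l k_l$ and $G_j(x)=g(x)\big((x-c)/h\big)^j$. The series converges because $|y_l-c|>2h$ and
\begin{equation}
\label{eq:G}
\|G_j^{(p-1)}\|_\infty\leq C(1+j)^nh^{-p}\gamma.
\end{equation}

Let $P$ be the projection onto the near eigenvectors. Let $Q_j$ be $-h^j(D-c)^{-j-1}$ on the range of $1-P$, and zero on the range of $P$. Using $r(y)\leq r(c)+|y-c|$ we get
$$
\|RP\|\leq Ch,\qquad\|RQ_j\|\leq C2^{-j}.
$$
After summation over the far indices, the term labelled by $k$ becomes
\begin{equation}
\label{eq:near}
\sum_{i_1,\ldots,i_p\text{ near}}(B_1)_{i_1i_2}\cdots(B_p)_{i_pi_1}\,G_{|k|}[\lambda_{i_1},\ldots,\lambda_{i_p}].
\end{equation}
Here $B_1,\ldots,B_p$ are products of the form $PA_jQ_{k_l}A_{j+1}\cdots A_{j'}P$, in which each $A_j$ and each $Q_{k_l}$ is used exactly once overall. Every $A_j=W_jR$ is followed by $P$ or by some $Q_{k_l}$, and therefore
$$
\|B_1\|\cdots\|B_p\|\leq Ch^p2^{-|k|}.
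$$
By \eqref{eq:pss} and \eqref{eq:G}, the modulus of \eqref{eq:near} is at most $CN\gamma(1+|k|)^n2^{-|k|}$. Summing over $k$ and over the sets of positions gives the required bound $CN\gamma$.
\end{proof}

\begin{thm}
\label{thm:smooth}
Let $n\geq0$. For an arbitrary function $f:U\to\C$ the following are equivalent.
\begin{enumerate}
\item The operator $f(D+A)$ is of trace class for every $A$ in the open unit ball of $\X_s$, and $S_D$ is $n$ times continuously Fr\'echet differentiable on this ball.
\item We have $f\in C^n(U)$, and $\|f\|_{n,\rho}<\infty$ for every $0<\rho<1$.
\end{enumerate}
In this case, for $1\leq k\leq n$ and $A\in\X_s$,
\begin{equation}
\label{eq:derivative}
S_D^{(k)}(0)(A,\ldots,A)=(k-1)!\sum_{i_1,\ldots,i_k}A_{i_1i_2}\cdots A_{i_ki_1}\,f'[\lambda_{i_1},\ldots,\lambda_{i_k}].
\end{equation}
Moreover, $\|S_D^{(k)}(A)\|\leq C\|f\|_{k,\rho}$ for $\|A\|_R\leq\sigma<\rho<1$, where $C$ depends only on $k$, $\sigma$ and $\rho$.
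\end{thm}
\begin{proof}
Assume (1). Restricting $S_D$ to the lines $tRP_{\{i\}}$ shows that $f\in C^n(U)$. Fix $k\leq n$ and $\rho<1$, and let $x_i$ maximize $|f^{(k)}|$ on the interval $|x-\lambda_i|\leq\rho r_i$. The diagonal operator $A$ with entries $x_i-\lambda_i$ has $\|A\|_R\leq\rho$. Put $\phi_i(t)=f(x_i+tr_i)$ for $|t|<1-\rho$. Then $\phi_I(t)$ differs from $S_D[A+tRP_I]$ by a constant, so it is of class $C^k$. Lemma \ref{lma:termwise} gives $\sum_ir_i^k|f^{(k)}(x_i)|<\infty$, which proves (2).

Assume (2), and fix $\sigma<\rho<1$. We write $S^N[A]=\tr f(T_N(A))$ for $A\in\X_s$ with $\|A\|_R\leq\sigma$. Lemma \ref{lma:matching} shows that $|S^N[A]|\leq\|f\|_{0,\rho}$. It also shows that the supremum in \eqref{eq:tight} is bounded by the part of the series $\|f\|_{0,\rho}$ with $|\lambda_i|+r_i\geq L$. Hence $f(D+A)$ is of trace class, and $S^N[A]\to S_D[A]$.

\emph{Uniform bounds.} We apply Propositions \ref{prop:matrix} and \ref{prop:local} with $D'=T_N(A)$ in place of $D$, and with $\delta=(\rho-\sigma)/2$. The eigenvalues $\mu_i$ of $D'$ satisfy $|\mu_i-\lambda_i|\leq\sigma r_i$ and $r(\mu_i)\leq2r_i$. The interval of radius $\delta r(\mu_i)$ around $\mu_i$ therefore lies within $\rho r_i$ of $\lambda_i$. For $\psi\in P_N\H$ the triangle inequality gives
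$$
\|R\psi\|\leq\|r(D')\psi\|+b\|P_NA\psi\|\leq\|r(D')\psi\|+\sigma\|R\psi\|,
$$
so that $\|P_NBP_N\|_{r(D')}\leq(1-\sigma)^{-1}\|B\|_R$ for all $B\in\X$. Consequently
\begin{equation}
\label{eq:uniform}
\|(S^N)^{(k)}(A)\|\leq C\|f\|_{k,\rho}\qquad(0\leq k\leq n),
\end{equation}
with $C$ depending only on $k$, $\sigma$ and $\rho$.

\emph{Smooth functions.} If $f\in C_c^\infty(U)$, then \eqref{eq:uniform} holds for all $k$. On the open ball of radius $\sigma$, Taylor's formula then gives
$$
\big\|(S^N)^{(k)}(A+B)-(S^N)^{(k)}(A)-(S^N)^{(k+1)}(A)(B,\cdot)\big\|\leq C'\|B\|_R^2,
$$
uniformly in $N$. Suppose that the $k$-th derivatives converge at every point and on every tuple of directions. Replacing $B$ by $tB$ with $t$ small, we see from this inequality that the derivatives of order $k+1$ converge in the same sense, and the inequality passes to the limit. By induction, $S_D$ is smooth, its derivatives are the limits of those of $S^N$, and they satisfy \eqref{eq:uniform}.

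\emph{Approximation.} Any $f$ as in (2) is a limit, for $\|\cdot\|_{n,\rho}$, of functions $f_l\in C_c^\infty(U)$. Indeed, let $\eta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $L\geq a$. If the interval $|x-\lambda_i|\leq\rho r_i$ meets $[-2L,2L]$, then $r_i\leq3L/(1-\rho)$. By the Leibniz rule, $\|f-f\eta(\cdot/L)\|_{n,\rho}$ is thus at most a constant times the part of the series $\|f\|_{n,\rho}$ with $|\lambda_i|+r_i\geq L$, which tends to zero. It remains to cut $f\eta(\cdot/L)$ off outside a neighbourhood in $U$ of the compact set $K_\rho\cap[-2L,2L]$, and to mollify.

By the previous step, the functionals belonging to the $f_l$ form a Cauchy sequence in the $C^n$-norm on the open ball of radius $\sigma$, and they converge to $S_D$. So $S_D$ is of class $C^n$ there and obeys the bound \eqref{eq:uniform}. Since \eqref{eq:uniform} also applies to $f-f_l$, uniformly in $N$, we have
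$$
(S^N)^{(k)}(0)(A,\ldots,A)\to S_D^{(k)}(0)(A,\ldots,A).
$$
By Proposition \ref{prop:matrix} this is \eqref{eq:derivative}. As $\sigma<\rho<1$ were arbitrary, the proof is complete.
\end{proof}

\section{Outlook}

Theorems \ref{thm:analytic} and \ref{thm:smooth} reduce the regularity of the spectral action on a ball to a condition on $f$ and the eigenvalues of $D$. They concern all perturbations in the ball. For a smaller class, such as the gauge potentials of a given spectral triple, our conditions remain sufficient, but we do not claim that they are necessary. We have also not treated the semifinite setting of \cite{Skr18,CPS23}.

One natural question is left open. The inequality \eqref{eq:average} is an average over $\theta$, which is what the sharp bound \eqref{eq:bound} requires. Its pointwise consequence \eqref{eq:pointwise} has a factor that blows up as $|t|\to1$. We do not know whether
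$$
\Sigma(u;D+A)\leq\sum_i\max_{|z-\lambda_i|\leq\|A\|}u(z)
$$
holds for all Hermitian matrices $D$, all matrices $A$ and all subharmonic $u$. For Hermitian $A$ it follows from the min-max principle. None of the results above depends on the answer.

\appendix

\section{Two known theorems}

The first is a form of Schur's theorem on convergence in $\ell^1$ \cite{Sch21}. We recall the usual proof.

\begin{thm}[Schur]
\label{thm:schur}
Let $v^{(m)}\in\ell^1$, and suppose that $\sum_{i\in I}v_i^{(m)}$ converges as $m\to\infty$ for every set $I$ of indices. Then $v^{(m)}$ converges in the norm of $\ell^1$.
\end{thm}
\begin{proof}
Otherwise there are $\eps>0$ and differences $w^{(m)}$ of terms of the sequence with $\|w^{(m)}\|_1\geq\eps$ and $\sum_{i\in I}w_i^{(m)}\to0$ for every $I$. In particular $w^{(m)}\to0$ in each coordinate. After passing to a subsequence, there are disjoint finite sets $E_m$ with $\sum_{i\notin E_m}|w_i^{(m)}|\leq\eps/10$. Choose $I_m\subset E_m$ with
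$$
\Big|\sum_{i\in I_m}w_i^{(m)}\Big|\geq\frac14\sum_{i\in E_m}|w_i^{(m)}|.
$$
For $I=\bigcup_mI_m$ we get $|\sum_{i\in I}w_i^{(m)}|\geq\eps/8$ for all $m$, a contradiction.
\end{proof}

The second is \cite[Theorem 5.3]{PSS13}, specialized to matrices. Here $\|\cdot\|_p$ is the Schatten norm.

\begin{thm}[Potapov--Skripka--Sukochev]
For each integer $p\geq2$ there is a constant $C_p$ with the following property. Let $x_1,\ldots,x_N$ be real, let $G\in C_c^{p-1}(\R)$, and let $B_1,\ldots,B_{p-1}$ be $N\times N$ matrices. Then the matrix $T$ with entries
$$
T_{i_1i_p}=\sum_{i_2,\ldots,i_{p-1}}G[x_{i_1},\ldots,x_{i_p}]\,(B_1)_{i_1i_2}\cdots(B_{p-1})_{i_{p-1}i_p}
$$
satisfies $\|T\|_{p/(p-1)}\leq C_p\|G^{(p-1)}\|_\infty\|B_1\|_p\cdots\|B_{p-1}\|_p$.
\end{thm}

Applying H\"older's inequality to $\tr(TB_p)$, and using $\|B_j\|_p\leq N^{1/p}\|B_j\|$, we obtain
\begin{multline}
\label{eq:pss}
\Big|\sum_{i_1,\ldots,i_p}(B_1)_{i_1i_2}\cdots(B_p)_{i_pi_1}\,G[x_{i_1},\ldots,x_{i_p}]\Big|\\
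\leq C_p\,N\,\|G^{(p-1)}\|_\infty\,\|B_1\|\cdots\|B_p\|.
\end{multline}
For $p=1$ this holds trivially with $C_1=1$.

\end{document}
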